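# How often does simple random walk have three favourite sites?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Shen proved that simple random walk on $\mathbb Z$ has three favourite sites infinitely often. We determine how often. The number $F(n)$ of triple ties created by time $n$ satisfies
$$\limsup_{n\to\infty} \frac{F(n)}{\log n\,\log\log\log n}=\frac{\sqrt3}{4\pi}\quad\text{a.s.},$$
and $F(n)/\log n$ converges in law to a series of independent Gamma variables. Every spatial configuration of three favourite sites occurs infinitely often. We also find the limit law of the total time spent with three favourite sites, which has order $(\log n)^2$.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z$ started at $0$. Put
$$L(n,x)=\#\{0\le k\le n:S_k=x\},\qquad M_n=\max_xL(n,x),\qquad \mathcal K(n)=\{x:L(n,x)=M_n\}.$$
(Counting visits from time 1, as in [DS], amounts to replacing $S_k$ by $S_{k+1}-S_1$ and affects none of our results.)

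Call $n$ a *record time* if $S_n\in\mathcal K(n)$. Its *level* is $M_n$. The set $\mathcal K$ changes only at record times: either the level rises by one and $\mathcal K$ becomes $\{S_n\}$, or $S_n$ is added to $\mathcal K$.

A *tie* is a record time with $\#\mathcal K(n)=3$. Each level has at most one tie. A tie has *shape* $(a,b)$ if $\mathcal K(n)=\{x,x+a,x+a+b\}$ for some $x$. Let $F(n)$ be the number of ties up to time $n$, let $F_{ab}(n)$ count those of shape $(a,b)$, and put
$$\Theta(n)=\#\{t\le n:\#\mathcal K(t)=3\}.$$

### Previous results

Erdős and Révész asked whether three or more favourite sites occur infinitely often; see the survey [ST]. Building on [TW], Tóth [T] proved that eventually there are at most three. His estimates bound the probability of $r$ favourites at level $h$ by $C h^{-(r-1)/2+\varepsilon}$.

Ding and Shen [DS] proved that $F(\infty)=\infty$ a.s. They work with the shape $(1,1)$, and their moment bounds give at least $c\log H$ ties up to level $H$ with probability bounded below. Analogues of their theorem were later proved for favourite edges [HHMS] and for $\mathbb Z^2$ [HLOZ]. To my knowledge, neither an almost sure growth rate nor a limit law for $F$ was known.

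### New results

Put
$$\mu_{ab}=\frac{3}{2\pi\sqrt{(4a-2)(4b-2)-1}}.$$

**Theorem 1.** Almost surely,
$$\limsup_{n\to\infty}\frac{F(n)}{\log n\,\log\log\log n}=\frac{\sqrt3}{4\pi},\qquad 
\limsup_{n\to\infty}\frac{F_{ab}(n)}{\log n\,\log\log\log n}=\frac{\mu_{ab}}2\quad\text{for all }a,b\ge1 .$$
Moreover, there are constants $C_{ab}$ such that a.s. $F_{ab}(n)\ge \log n/(\log\log n)^{C_{ab}}$ for all large $n$.

To define the remaining constants, let $\varphi$ be the standard normal density, write $(f,g)=\int fg$, and set
$$Qf(u)=\int_{-u}^\infty\varphi(v-u)f(v)\,dv,\qquad Tf(u)=\varphi(2u)f(-u).$$
We show in Section 3 that there is a unique positive function $V$ of at most linear growth with $QV=V$ and $(V,TV)=1$. Define
$$w(a_1,\dots,a_{r-1})=\big(V,\;TQ^{a_1-1}T\cdots Q^{a_{r-1}-1}TV\big)>0,\qquad \theta_{ab}=\frac{3w(a,b)}{\mu_{ab}}.$$

**Theorem 2.** Let $G_{ab}$ be Gamma variables with shape $\theta_{ab}$ and scale 1, and let $\mathcal N$ be standard normal, all independent. Then $W=\frac12\sum_{a,b}\mu_{ab}G_{ab}$ has finite mean and, jointly in law,
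$$\frac{F_{ab}(n)}{\log n}\Rightarrow\frac{\mu_{ab}}2G_{ab}\quad(a,b\ge1),\qquad \frac{F(n)}{\log n}\Rightarrow W,\qquad \frac{\Theta(n)}{(\log n)^2}\Rightarrow\frac{W^2}{9\mathcal N^2}.$$

The *mark* of a record time $n$ is the set $\mathcal K(n)-S_n$. Let $p_h(A)$ be the probability that some record time has level $h$ and mark $A$.

**Theorem 3.** Let $r\ge2$. If $A\ni0$ has $r$ points with consecutive gaps $a_1,\dots,a_{r-1}$, then
$$p_h(A)\sim w(a_1,\dots,a_{r-1})\,h^{-(r-1)/2}.\tag{1.1}$$
For $1\le D\le h$,
$$\sum_{\#A=r,\ \operatorname{diam}A>D}p_h(A)\le C_rD^{-1/2}h^{-(r-1)/2}.\tag{1.2}$$
Consequently, the probability of ever having $r$ favourite sites with local time $h$ is asymptotic to $c_rh^{-(r-1)/2}$, where $c_r=r\sum w(a_1,\dots,a_{r-1})<\infty$.

By (1.2) and Borel–Cantelli, for each $\varepsilon>0$, a.s. every tie at a large time $n$ has diameter at most $(\log n)^{2+\varepsilon}$.

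**Method.** Ties come in clusters. After a tie at level $h$, the same three sites lead for a long time. The differences of their local times form a planar random walk, whose returns to the origin produce roughly $\log h$ further ties. Distinct clusters are asymptotically independent.

The Ray–Knight framework and the overshoot bound come from [TW, T]. From [DS] we borrow the local lowering of crossing numbers, and the use of transience of favourite sites to forget the past.

Constants $c,C$ may change from line to line, and $h$ is always large.

## 2. Ray–Knight estimates

Let $\pi(z,y)=\binom{z+y-1}{y}2^{-z-y}$ for $z\ge1$, and $\pi(0,\cdot)=\delta_0$. This law has mean $z$ and variance $2z$. For $s\in\{0,1,\dots,\infty\}$, let $P^s_x$ be the law of the chain
$$X_1=x,\qquad X_{i+1}\sim\pi(X_i+e_i,\cdot),\qquad e_i=1_{\{i\le s\}}.$$
Put $L_i=X_i+e_i+X_{i+1}$ and $\tau=\min\{i:L_i\ge h\}$.

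Start the walk at $s\in\mathbb Z$ and stop it at its $h$-th visit to $0$. Let $X_i$ count the steps $i-1\to i$, and let $X_i'$ count the steps $-i+1\to-i$. We call $(s,X,X')$ the *profile*. The discrete Ray–Knight theorem [Kn] describes its law $\mathbf P_s$:

- $X_1\sim\mathrm{Bin}(h-1,\frac12)$ and $X_1'=h-1-X_1$.
- Given these, $X$ and $X'$ are independent chains with parameters $s^+$ and $s^-$.
- The local times at $i$ and $-i$ are $L_i$ and $L_i'$.

Indeed, the walk makes $X_i+e_i$ steps from $i$ towards $0$, and its last step from $i$ is one of them.

Put $\mathfrak M=\sum_{s\in\mathbb Z}\mathbf P_s$. At a record time we always translate space so that the walker is at $0$. The sub-probability law of the profile at a record time with level $h$ and mark $A$ is then $\mathfrak M$, restricted to the event that all local times are at most $h$ with equality exactly on $A$.

Write $u(x)=(h/2-x)/\sqrt h$ and $\langle x\rangle=1+u(x)^+$. Since $\pi(z,h'-z)=2^{-h'}\binom{h'-1}{z-1}$, the Gaussian bound for binomial probabilities gives
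$$\pi(z,h'-z)\,\langle h'-z\rangle\le Ch^{-1/2}e^{-cu(z)^2}\qquad(h-\sqrt h\le h'\le h).\tag{2.1}$$

**Lemma 1.** Uniformly in $x$ and $s$:

(a) $P_x^s(\tau>n)\le C\langle x\rangle n^{-1/2}$ for $1\le n\le h$.

(b) $\sum_{s\ge1}P_x^s(\tau\ge s)\le C\langle x\rangle\sqrt h$.

(c) $E_x^s[\langle X_{\tau+1}\rangle;\ \tau<\infty,\ L_\tau=h]\le Ch^{-1/2}$.

*Proof.* Let $m=\lceil h/2\rceil$. If $x\ge m$, then $\tau>1$ forces $X_2<m$, and $E\langle X_2\rangle\le C$. Conditioning on the first step and using (2.1), we may therefore assume $d:=m-x>0$. Note that $d\le C\langle x\rangle\sqrt h$.

Let $\zeta=\min\{i\ge2:X_{i-1},X_i\ge m\}$, so that $\tau\le\zeta-1$. Let $Z=\sup_{i\le\zeta}(X_i-m)^+$. We first show that $EZ^2\le Ch$.

Call $i$ an *entrance* if $X_{i-1}<m\le X_i$. Since $\pi(m,[m,\infty))=\frac12$, the expected number of entrances up to $\zeta$ is at most 2. The ratio $\pi(z+1,y)/\pi(z,y)=(z+y)/2z$ increases in $y$. Hence, given the past and that $i$ is an entrance, $X_i$ is stochastically dominated by $\pi(m,\cdot)$ conditioned on $[m,\infty)$. So $(X_i-m)^2$ and $(X_{i+1}-m)^2$ have conditional mean at most $Ch$. Every $i\le\zeta$ with $X_i\ge m$ is an entrance or immediately follows one. Thus $EZ^2\le Ch$.

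For $v>0$ put $f(z)=((z-m+v)^+)^2$. Since $X$ is a submartingale, so is $f(X)$. For $y\ge0$ we have $((y+\Delta)^+)^2\ge y^2+2y\Delta+(\Delta^+)^2$. By the central limit theorem, $\Delta=X_{i+1}-X_i$ satisfies $E[(\Delta^+)^2\mid X_i]\ge c(X_i+e_i)$. Summing increments gives
$$c\,E\sum_{i<\zeta}(X_i+e_i)1_{\{X_i\ge m-v\}}\le E(v+Z)^2-f(x).\tag{2.2}$$

(a) Take $v=\sqrt{nh}/4$, and let $\eta$ be the first $i$ with $X_i<m-v$. Since $f(x)\ge v^2-2vd$, (2.2) gives $E[\zeta\wedge\eta-1]\le C\langle x\rangle\sqrt n$. Optional stopping gives $x\le m+EZ-vP(\eta<\zeta)$. Therefore
$$P(\tau>n)\le P(\zeta\wedge\eta>n)+P(\eta<\zeta)\le C\langle x\rangle n^{-1/2}.$$

(b) The sum equals $E_x^\infty\tau$. Under $P^\infty_x$, the process $X_i-i$ is a martingale, so $E^\infty_x[\zeta-1]\le d+EZ$.

(c) By (2.1), the left side is at most
$$Ch^{-1/2}E\sum_{i<\zeta}e^{-cu(X_i)^2}1_{\{X_i+e_i\ge1\}}.$$
Apply (2.2) with $v=k\sqrt h$, $k\ge1$. The expected number of $i<\zeta$ with $X_i+e_i\ge1$ and $X_i\ge m-k\sqrt h$ is at most $Ck^2$ if $k\le\sqrt h/4$, and at most $Ck^2h\le Ck^4$ otherwise. These bounds are summable against the Gaussian weight. ∎

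For an event $E$ concerning one chain, put
$$q_E(x)=P_x^0(E),\qquad g_E(x)=\sum_{s\ge1}P_x^s(E),\qquad \|E\|=\sup_x\frac{\sqrt h\,q_E(x)+g_E(x)/\sqrt h}{\langle x\rangle}.$$
Lemma 1(a,b) gives $\|\{\tau=\infty\}\|\le C$.

We use the Markov property in two forms. First, let $\iota$ be a stopping time of $X$, and let $B\subset\{\iota<\infty\}$ be determined by $X_1,\dots,X_\iota$ and $L_1,\dots,L_{\iota-1}$. Then
$$\sum_{s\ge1}P^s_x(B,\text{ the chain from }\iota\text{ is in }E)=E_x^\infty[g_E(X_\iota);B]+\sum_{s\ge1}E_x^s[q_E(X_\iota);B,\ \iota>s].\tag{2.3}$$

Second, fix $d,d'\ge0$ and put $Y=X_{d+1}$, $Y'=X'_{d'+1}$. Let $I$ be an event concerning the two chains up to $Y$ and $Y'$. Let $E,E'$ concern the chains from $Y$ and $Y'$ onwards. Splitting the sum over $s$ gives
$$\begin{aligned}\mathfrak M(I,E,E')={}&\mathbf E_{d+1}[g_E(Y)q_{E'}(Y');I]+\mathbf E_{-d'-1}[q_E(Y)g_{E'}(Y');I]\\&+\sum_{s=-d'}^{d}\mathbf E_s[q_E(Y)q_{E'}(Y');I].\end{aligned}\tag{2.4}$$
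In particular, if $d+d'\le h$,
$$\mathfrak M(I,E,E')\le C\|E\|\,\|E'\|\,\sup_s\mathbf E_s[\langle Y\rangle\langle Y'\rangle;I].\tag{2.5}$$

## 3. Proof of Theorem 3

### The tail bound

For an integer $0\le D\le h$, let $E^{[D]}$ be the event that $D<\tau<\infty$, $L_\tau=h$, and the chain from $\tau+1$ is in $E$. We claim that
$$\|E^{[D]}\|\le C(1+D)^{-1/2}h^{-1/2}\|E\|.\tag{3.1}$$
For $q$, and for the first term of (2.3) with $\iota=\tau+1$, apply Lemma 1(a) and then Lemma 1(c) from time $D+1$. In the second term of (2.3) we have $\tau\ge s$. By Lemma 1(c) from time $s$ and Lemma 1(b), that term is at most $C\langle x\rangle h^{-1/2}\|E\|$. This proves (3.1).

A mark with $r$ points and diameter greater than $D$ has a gap greater than $D/r$. Starting from $\{\tau=\infty\}$ on each side, apply (3.1) once for each of the $r-1$ gaps. Then use (2.5) with $d=d'=0$. This gives (1.2).

### The limit

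**Lemma 2.** The space $\mathcal H$ of solutions of $Qf=f$ with at most linear growth has dimension at most one. A nonzero nonnegative element of $\mathcal H$ is strictly positive.

*Proof.* The equation shows that $f$ has Gaussian decay at $-\infty$. Hence
$$e(u):=\varphi*f(u)-f(u)=\int_{-\infty}^{-u}\varphi(v-u)f(v)\,dv$$
has Gaussian decay at both ends. Put $\tilde f=\varphi*f$. Then $\varphi*\tilde f-\tilde f=\varphi*e$ is a Schwartz function. Take Fourier transforms and multiply by $t^2/(1-e^{-t^2/2})$, which is smooth with polynomially bounded derivatives. This shows that $\tilde f''$ is Schwartz. Therefore $f(u)=\alpha u+O(1)$ as $u\to\infty$, for some $\alpha$.

If $\alpha=0$, then $f$ is bounded, and $|f|\le\|f\|_\infty Q^n1\to0$, because a Gaussian random walk a.s. takes two consecutive negative values. So $f\mapsto\alpha$ is injective on $\mathcal H$. If $f\ge0$ is nonzero, then $\alpha>0$, and so $f=Qf>0$. ∎

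Write $f_h\to f$ if $|f_h(x)|\le C\langle x\rangle$ and $f_h(x_h)\to f(u)$ whenever $u(x_h)\to u$. Let $e\in\{0,1\}$. By the local limit theorem and the bounded second moments, the rescaled density of $u(y)$ under $\pi(x_h+e,\cdot)$ converges to $\varphi(v-u)$ in $L^1((1+|v|)dv)$. Together with (2.1), this shows that $f_h\to f$ and $\tilde f_h\to\tilde f$ imply
$$\begin{gathered}E_x[f_h(X_2);L_1<h]\to Qf,\qquad \sqrt h\,E_x[f_h(X_2);L_1=h]\to Tf,\\ \mathbf E[f_h(X_1)\tilde f_h(X_1')]\to2(f,T\tilde f).\end{gathered}\tag{3.2}$$

Let $q,g$ correspond to the event $\{\tau=\infty\}$. They satisfy
$$q(x)=E^0_x[q(X_2);L_1<h],\qquad g(x)=E_x^1[(g+q)(X_2);L_1<h].$$
View $\sqrt h\,q$ and $g/\sqrt h$ as step functions of $u$. After division by $1+|u|$ they are uniformly bounded, so every subsequence has a further subsequence along which both converge weak-$*$. By the displayed equations and the $L^1$ convergence of the kernels, along this subsequence $\sqrt h\,q\to f_1$ and $g/\sqrt h\to f_2$ in our sense, with nonnegative $f_1,f_2\in\mathcal H$.

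Apply (2.4) with $d=\max A$, $d'=-\min A$ and $E=E'=\{\tau=\infty\}$. Integrate one site at a time from the outside inwards, using (3.2). The last sum in (2.4) is smaller than the other terms by a factor $O(1/h)$. Since $Q$ and $T$ are symmetric,
$$h^{(r-1)/2}p_h(A)\to2(f_1,Rf_2)+2(f_2,Rf_1),\qquad R=TQ^{a_1-1}T\cdots Q^{a_{r-1}-1}T.$$

This also holds for $A=\{0\}$, with $R=T$. Each level is first reached exactly once, so $p_h(\{0\})=1$. Hence $4(f_1,Tf_2)=1$. By Lemma 2, $V$ exists and is unique, and $f_i=\alpha_iV$ with $4\alpha_1\alpha_2=1$. So the limit is $(V,RV)$ along every subsequence. This proves (1.1), and with (1.2) the theorem. ∎

## 4. Three fixed sites

We need a form of Khas'minskii's lemma. Suppose $\xi$ counts an increasing family of stopping times, and at each of them the conditional mean number of later ones is at most $m$. Successive conditioning gives $E\binom\xi r\le m^{r-1}E\xi$. Therefore
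$$E(1+z)^\xi\le1+\frac{zE\xi}{1-zm}\qquad(0\le z<1/m).\tag{4.1}$$

Fix $A=\{x_1<x_2<x_3\}$ of shape $(a,b)$. Give each site a counter with an arbitrary initial integer value. Start the walk anywhere, and raise a counter by one at each visit to its site at a positive time.

A *coincidence* is a visit to $A$ that makes the three counters equal. Its *index* is the number of visits to $x_2$ counted so far. Each index has at most one coincidence. Let $\mathcal C(j)$ be the number of coincidences with index at most $j$, and put $\mu=\mu_{ab}$.

**Lemma 3.**

(a) For $i\ge(a+b)^2$, the probability of a coincidence with index $i$ is at most $C/(i\sqrt{ab})$, with $C$ absolute. For a fixed shape it is at most $(\mu+o(1))/i$. Both bounds are uniform in the initial data.

For a fixed shape and fixed initial data:

(b) $P(\mathcal C(j)\ge y\log j)\le Ce^{-cy}$ for $j\ge 2$. For each $\varepsilon>0$, all large $j$ and all $y\in[\varepsilon,\log j]$,
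$$P(\mathcal C(j)\ge y\mu\log j)\ge(1-\varepsilon)e^{-(1+\varepsilon)y}.$$

(c) $\mathcal C(j)/(\mu\log j)\Rightarrow\mathrm{Exp}(1)$. Almost surely, each site carries an asymptotic fraction $\frac13$ of the coincidences.

Part (c) is a version of the exponential law of Erdős and Taylor [ET].

*Proof.* Let $\xi,\xi'$ count the visits to $x_1,x_3$ during an excursion from $x_2$. Put $p=1/(2a)$ and $p'=1/(2b)$. Then $\xi>0$ with probability $p$, and in that case $\xi$ is geometric with mean $1/p$. The same holds for $\xi'$ with $p'$, and $\xi\xi'=0$.

Let $Z_i\in\mathbb Z^2$ be the pair of outer counters minus the middle counter, at the $i$-th visit to $x_2$. This is a random walk with centred steps $(\xi-1,\xi'-1)$. The variances are $4a-2$ and $4b-2$, and the covariance is $-1$. Differences of possible steps generate $\mathbb Z^2$. By the local limit theorem [Sp, §7], its $i$-step return probability and its largest $i$-step transition probability are both asymptotic to $\mu/(3i)$.

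(a) The probability in question is
$$P(Z_i=0)+\sum_{k\ge1}P(Z_i=(-k,0))P(\xi\ge k)+\sum_{k\ge1}P(Z_i=(0,-k))P(\xi'\ge k).$$
This is at most $3\sup_zP(Z_i=z)$, which gives the second bound.

For the first bound, the characteristic function of $(\xi,\xi')$ is $1-p-p'+p\gamma_p(t)+p'\gamma_{p'}(t')$, where
$$|\gamma_p(t)|^{-2}=1+4(1-p)p^{-2}\sin^2(t/2).$$
On $[-\pi,\pi]^2$ its modulus is therefore at most $\exp(-c(at^2\wedge a^{-1})-c(bt'^2\wedge b^{-1}))$. Fourier inversion gives
$$\sup_zP(Z_i=z)\le C\big((ai)^{-1/2}+e^{-ci/a}\big)\big((bi)^{-1/2}+e^{-ci/b}\big),$$
and the first bound follows.

(b) The upper bound follows from (a) and (4.1).

The walk $Z$ is irreducible and recurrent, and counting measure is invariant. So an excursion of $Z$ from $0$ visits each point once on average. Such an excursion therefore carries one coincidence at $x_2$, and on average one at each of $x_1$ and $x_3$. The strong law gives the last assertion of (c).

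Let $\rho$ be the return time of $Z$ to $0$. The last-exit decomposition gives $P(\rho>i)\le(3+o(1))/(\mu\log i)$. Take $n=\lceil y\mu\log j/(3-\delta)\rceil$. Consider the event that $Z$ hits $0$ by time $j/2$ and its next $n$ excursions each have length at most $j/(2n)$. Its probability is at least
$$(1-o(1))\exp\Big(-\frac{3+o(1)}{3-\delta}\,y\Big).$$
By the Chernoff bound for lower tails, these $n$ excursions carry fewer than $(3-\delta)n$ coincidences with probability at most $e^{-c_\delta n}$. This is negligible in comparison. Taking $\delta$ small proves the lower bound.

(c) By (a), the variables $\mathcal C(j)/(\mu\log j)$ are tight, and every limit law has mean at most 1. By (b), every limit law stochastically dominates $\mathrm{Exp}(1)$. Hence it equals $\mathrm{Exp}(1)$. ∎

## 5. Most ties are regular

Consider a tie at time $t$ with level $h$ and mark $A$, translated so that $S_t=0$. Let $\mathcal F_t$ be its past. Put
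$$\Lambda=\log h,\qquad D=\Lambda^{1/100},\qquad j=\lfloor h\Lambda^{-15}\rfloor,\qquad h^+=he^{3\sqrt\Lambda}.$$
The tie is *narrow* if $\operatorname{diam}A\le D$. It is *isolated* if
$$h-L(t,y)\ge\Lambda^{-3}\sqrt{h(|y|\wedge h)}\qquad\text{for all }y\notin A.$$
Let $O_t$ be the number of later narrow ties of level at most $h^+$ whose favourite set is not $A$. The tie is *regular* if it is narrow, it is isolated, and
$$E[O_t\mid\mathcal F_t]\le\Lambda^{3/4}.$$
Ties below a fixed large level are declared irregular. Regularity is determined by the profile at time $t$.

**Proposition 4.** The probability of an irregular tie at level $h$ is at most $Ch^{-1}\Lambda^{-1/200}$.

We first prove two lemmas. Note that there are at most $CD^2$ narrow marks.

**Lemma 5.** The probability of a narrow tie at level $h$ that is not isolated is at most $Ch^{-1}\Lambda^{-1/4}$.

*Proof.* Fix a narrow mark $A$, and use (2.5) with $d=\max A$ and $d'=-\min A$. Integrating from the outside inwards with (2.1) gives
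$$\sup_s\mathbf E_s[\langle Y\rangle\langle Y'\rangle;\ \text{local time }h\text{ on }A]\le C/h.\tag{5.1}$$
Put $\gamma=\Lambda^{-2}$. A failure of isolation at a given $y\in[-d',d]$ confines the local time at $y$ to $[h-\gamma\sqrt h,h)$. By (2.1), this costs a further factor $C\gamma$.

A failure at some $y>d$ puts the chain from $Y$ in the event
$$E=\big\{\tau=\infty,\ \ h-L_i<\gamma\sqrt{h(i\wedge h)}\text{ for some }i\ge1\big\}.$$
The case $y<-d'$ is symmetric. We claim that $\|E\|\le C\Lambda^{-1/2}$.

For a fixed $i\le2\Lambda$, use (2.1) at step $i$, and then (2.3) with $\iota=i+1$. The contribution to the norm is at most $C\gamma\sqrt i$. These contributions sum to at most $C\Lambda^{-1/2}$.

For $i>2\Lambda$, there is a power of two $n\in[\Lambda,h]$ with $n<i$ and $i\wedge h\le2n$. Since $u(X_i)+u(X_{i+1})=(h-L_i+e_i)/\sqrt h$, one of these two values is at most $1+\gamma\sqrt n$. So let $\iota$ be the first index greater than $n$ with $u(X_\iota)\le1+\gamma\sqrt n$. The Markov property at $\iota$, (2.3) and Lemma 1(a,b) give
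$$\|\{\tau=\infty,\ \iota<\infty\}\|\le C(n^{-1/2}+h^{-1/2})(1+\gamma\sqrt n)\le C(n^{-1/2}+\gamma).$$
Summing over the $O(\Lambda)$ values of $n$ proves the claim.

The total probability is thus at most $CD^2h^{-1}(D\gamma+\Lambda^{-1/2})$. ∎

Let $t'$ be the time of the $(j+1)$-th return to $0$ after $t$. Say that $y\notin A$ *catches up* if $L(n,y)\ge L(n,0)$ for some $n\in[t,t']$.

**Lemma 6.** Condition on $\mathcal F_t$ for an isolated tie, and put $R=h\Lambda^{-12}$. A given $y$ with $|y|\le R$ catches up with probability at most $Ce^{-c\Lambda^3}$. The probability that some site catches up is at most $C\Lambda^{-3}$.

*Proof.* Let $\xi_i$ count the visits to $y$ in the $i$-th excursion from $0$. Its law was described in Section 4, and it satisfies $Ee^{\vartheta(\xi_i-1)}\le e^{C|y|\vartheta^2}$ for $0\le\vartheta\le c/|y|$. Catching up requires
$$\max_{k\le j+1}\sum_{i\le k}(\xi_i-1)\ge\tfrac12\Lambda^{-3}\sqrt{h|y|}.$$
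Doob's inequality with $\vartheta=c/\sqrt{R|y|}$ gives the first bound. The walk leaves $[-R,R]$ during $[t,t']$ with probability at most $(j+1)/R\le2\Lambda^{-3}$. A union bound gives the second. ∎

*Proof of Proposition 4.* By (1.2) and Lemma 5, it remains to treat narrow isolated ties. Put $U=[-D-1,D+1]$. The favourite sets counted by $O_t$ have diameter at most $2D$.

*Sets that meet $U$.* There are at most $CD^3$ of them, and each contains a site outside $A$. A tie on such a set at level at most $h+j$ forces that site to catch up. By Lemma 6, the conditional mean number of these ties is at most $CjDe^{-c\Lambda^3}\le1$.

A tie on such a set with level in $(h+j,h^+]$ is a coincidence for that set with index in $(j,h^+]$. By Lemma 3(a), these ties contribute at most $CD^3\log(h^+/j)\le CD^3\sqrt\Lambda$. Altogether, sets meeting $U$ contribute at most $\frac12\Lambda^{3/4}$.

*Sets that avoid $U$.* For a profile $\omega$, let $\Phi(\omega)$ be the mean number of later ties of level at most $h^+$ whose favourite set avoids $U$.

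Fix a narrow mark $A$. The *outward count* of $y\in A\setminus\{0\}$ is $X_{y+1}$ if $y>0$, and $X'_{|y|+1}$ if $y<0$. Call $\omega$ *balanced* if both outward counts are at least $h/2-D\sqrt h$. Keeping the Gaussian factor of (2.1) in (5.1) shows that unbalanced profiles with mark $A$ have mass at most $Ch^{-1}e^{-cD^2}$.

Given a balanced $\omega$, lower its two outward counts by integers $k,k'\in[1,\sqrt h/D]$, obtaining $\omega^*$. This operation has four properties.

1. The profile $\omega^*$ has level $h$ and mark $\{0\}$. Its local times are at most those of $\omega$, with equality outside $U$.

2. $\Phi(\omega^*)\ge\Phi(\omega)$. Indeed, for the same future path, property 1 shows that each tie counted for $\omega$ is also a tie for $\omega^*$.

3. The map $(\omega,k,k')\mapsto\omega^*$ is injective. One reads off $k,k'$ from the local times of $\omega^*$ on $A\setminus\{0\}$, working outwards from $0$.

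4. $\mathfrak M(\omega^*)\ge c\,\mathfrak M(\omega)$. To see this, lower one count from $v$ to $v-1$. Two factors of the weight change, in the ratios
$$\frac{\pi(z,v-1)}{\pi(z,v)}=\frac{2v}{z+v-1},\qquad\frac{\pi(v+e-1,v')}{\pi(v+e,v')}=\frac{2(v+e-1)}{v+e-1+v'}.$$
The denominators are at most $h$, since all local times are. So each ratio is at least $1-CD/\sqrt h$, and there are at most $2\sqrt h/D$ such steps.

On profiles with level $h$ and mark $\{0\}$, the measure $\mathfrak M$ is the law of the profile when $M_n$ first equals $h$. So the integral of $\Phi$ over these profiles is at most the expected number of ties with level in $[h,h^+]$. By Theorem 3, this is at most $C\sqrt\Lambda$. There are at least $ch/D^2$ pairs $(k,k')$, so
$$\sum_{\omega\text{ balanced, with mark }A}\mathfrak M(\omega)\Phi(\omega)\le CD^2h^{-1}\sqrt\Lambda.$$
Sum over $A$ and apply Markov's inequality. Narrow ties with $\Phi>\frac12\Lambda^{3/4}$ have mass at most $Ch^{-1}(D^4\Lambda^{-1/4}+D^2e^{-cD^2})$. ∎

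We record what happens after a regular tie. Start the three counters of $A$ at equal values at time $t$. Every later tie with favourite set $A$ is a coincidence. If no site catches up, then $\mathcal K\subset A$ throughout $[t,t']$. This gives the following.

> **(R)** After a regular tie, at most $\mathcal C(h^+)+O_t$ later narrow ties have level at most $h^+$, and $E[O_t\mid\mathcal F_t]\le\Lambda^{3/4}$. Outside an event of conditional probability $C\Lambda^{-3}$, all $\mathcal C(j)$ coincidences with index at most $j$ are ties, with favourite set $A$ and level at most $h+j$.

Note that $\log j\sim\log h^+\sim\Lambda$.

## 6. Counting ties

### Independent blocks

We use three known almost sure bounds, valid for all large $n$:
$$\min_{x\in\mathcal K(n)}|x|\ge\frac{\sqrt n}{(\log n)^{12}},\qquad M_n\le\sqrt n\log n,\qquad\max_{i\le n}|S_i|\le\sqrt n\log n.\tag{6.1}$$
The first is due to Bass and Griffin [BG]. The others follow from Kesten's law of the iterated logarithm [Ke] and from the classical one. The third implies $M_n\ge\sqrt n/(3\log n)$, so $M_n=n^{1/2+o(1)}$.

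Let $t_k=\lfloor e^{2k^2}\rfloor$. Construct $S$ from independent infinite walks $S^{(k)}$, using the initial steps of $S^{(k)}$ on $[t_k,t_{k+1}]$. Put
$$I_k=\big(k^{40}e^{k^2},\ k^{-3}e^{(k+1)^2}\big]\cap\mathbb N.$$
*Block $k$* consists of the ties of $S^{(k)}$ with level in $I_k$. Regularity of these ties refers to $S^{(k)}$. The blocks are independent, and $\max I_k\le h^+$ for every $h\in I_k$.

For large $k$ and $n\in[k^{60}t_k,t_{k+1}]$, (6.1) shows that no site of $\mathcal K(n)$ was visited by time $t_k$. Deleting the path before $t_k$ therefore changes neither $\mathcal K(n)$ nor $M_n$. Also, $I_k$ lies strictly between the values of $M$ at the two ends of this time interval. Hence, **almost surely, for all large $k$, the ties of $S$ with level in $I_k$ are exactly those of block $k$.** They have the same levels, the same shapes, and the same waiting times until the next record time.

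Write $\ell=\log H$. Let $N(H)$ and $N_{ab}(H)$ count ties of level at most $H$. By Theorem 3, those with level outside $\bigcup I_k$ have expected number $O(\sqrt\ell\log\ell)$. By Proposition 4, the irregular ties in blocks with $k^2\le\ell$ have expected number $O(\ell^{1-1/200})$. Markov's inequality along $\ell=2^i$ shows that both counts are a.s. $o(\ell)$.

### Proof of Theorem 1

We have $N(M_n-1)\le F(n)\le N(M_n)$, and likewise for each shape. Since $\log M_n\sim\frac12\log n$ and $\mu_{11}=\sqrt3/(2\pi)$, the first assertion reduces to
$$\limsup\frac{N(H)}{\ell\log\log\ell}\le\mu_{11},\qquad\limsup\frac{N_{ab}(H)}{\ell\log\log\ell}=\mu_{ab}.$$

*Upper bounds.* Let $\xi_k$ count the regular ties in block $k$, either of all shapes (then put $\mu=\mu_{11}$) or of one shape (then put $\mu=\mu_{ab}$).

By Lemma 3(a), $E\,\mathcal C(h^+)\le(\mu+o(1))\Lambda$ uniformly over the narrow shapes concerned. Here we use the first bound of Lemma 3(a) when $ab$ exceeds a large constant, and the second for the finitely many other shapes. By (R), for large $\ell$ we may apply (4.1) to every $\xi_k$ with $k^2\le\ell$, taking $m=(1+\varepsilon)\mu\ell$.

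Choose $z=(1-\varepsilon)/m$. By independence and $\sum_{k^2\le\ell}E\xi_k\le C\ell$, we get $E(1+z)^{\sum_{k^2\le \ell}\xi_k}\le C_\varepsilon$. Therefore
$$P\Big(\sum_{k^2\le\ell}\xi_k\ge(1+4\varepsilon)\mu\ell\log\log\ell\Big)\le C_\varepsilon(\log\ell)^{-\frac{(1-\varepsilon)(1+4\varepsilon)}{1+\varepsilon}+o(1)}.$$
For $\varepsilon<\frac12$, this is summable along $\ell=(1+\varepsilon)^i$. Borel–Cantelli, monotonicity and $\varepsilon\to0$ give the upper bounds.

*Lower bounds.* Fix a shape, put $\mu=\mu_{ab}$, and now let $\xi_k$ count all ties of this shape in block $k$. By Theorem 3 and Proposition 4, the expected number of them that are regular and have level at most $\frac12\max I_k$ is at least $ck$.

Let $x<m$, with $m$ an integer. Consider the ties for which the number of later ties of this shape in the block lies in $[x,m)$. There are at most $m$ of them, and there are none unless $\xi_k\ge x$. So (R) and Lemma 3(b) give
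$$P(\xi_k\ge x)\ge\frac{ck}m\Big(\inf P(\mathcal C(j)\ge x)-Ck^{-6}-Ce^{-cm/k^2}-\frac{Ck^{3/2}}m\Big),\tag{6.2}$$
where the infimum is over $h\in I_k$ and the three marks of this shape. Here $\log j\sim k^2$.

Take $x=(1-\varepsilon)\mu k^2\log\log k$ and $m=\lceil k^2(\log\log k)^2\rceil$. By Lemma 3(b),
$$P(\xi_k\ge x)\ge\frac{c}{k(\log k)^{1-\varepsilon/2}(\log\log k)^2}.$$
This is not summable, and the blocks are independent. Since $\log\max I_k\sim k^2$, the lower bound on the limsup follows.

Finally, take $x=k^2$ and $m$ a large constant multiple of $k^2$ in (6.2). This gives $P(\xi_k\ge k^2)\ge c/k$. So the probability that $\xi_k<k^2$ for all $k\in[K(\log K)^{-B},K]$ is at most $(\log K)^{-cB}$ for large $K$. For large $B$, this is summable along $K=2^i$. Hence eventually $N_{ab}(H)\ge c\ell/(\log\ell)^{2B}$, which gives the last assertion. ∎

### Proof of Theorem 2 for the counts

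Fix a finite set $\Sigma$ of shapes and numbers $\lambda_\sigma\ge0$. Give a tie $t$ of shape $\sigma\in\Sigma$ the weight $y_t=\lambda_\sigma/\ell$, and give other ties weight $0$. Let $Y_k$ be the total weight of block $k$. We use the blocks with $\max I_k\le H$. The omitted levels carry $o(\ell)$ ties in expectation.

Since $\max_kE[1-e^{-Y_k}]=O(\ell^{-1/2})$, independence gives
$$-\log Ee^{-\sum Y_k}=(1+o(1))\sum_kE[1-e^{-Y_k}].$$
Let $Y_t^+$ be the weight of the ties after $t$ in its block. Telescoping gives
$$1-e^{-Y_k}=\sum_{t\text{ in block }k}(1-e^{-y_t})e^{-Y_t^+}.\tag{6.3}$$
Each term is $O(1/\ell)$. At a total cost $o(1)$, we may therefore keep only the terms where $t$ is regular, $\Lambda\ge\sqrt\ell$ and $h\le\frac12\max I_k$. For these, (R) and Lemma 3(c) give, uniformly,
$$\ell\,E[(1-e^{-y_t})e^{-Y_t^+}\mid\mathcal F_t]=\frac{\lambda_\sigma}{1+\lambda_\sigma\mu_\sigma\Lambda/\ell}+o(1).\tag{6.4}$$
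Each shape has three marks, each of probability asymptotic to $w(\sigma)/h$. Summing over $h$,
$$-\log Ee^{-\sum Y_k}\to\sum_{\sigma\in\Sigma}3w(\sigma)\int_0^1\frac{\lambda_\sigma\,dv}{1+\lambda_\sigma\mu_\sigma v}=\sum_{\sigma\in\Sigma}\theta_\sigma\log(1+\lambda_\sigma\mu_\sigma).\tag{6.5}$$
Thus the variables $N_\sigma(H)/\ell$ converge jointly to the independent variables $\mu_\sigma G_\sigma$.

By (1.2), for fixed $D$, ties of diameter greater than $D$ contribute at most $CD^{-1/2}+o(1)$ to $EN(H)/\ell$. Also $\sum\mu_\sigma\theta_\sigma=c_3<\infty$. So the convergence extends to $N(H)/\ell$.

Finally, $n^{1/2-\varepsilon}<M_n\le n^{1/2+\varepsilon}$ eventually, and the expected number of ties between these levels is at most $C\varepsilon\log n$. This gives the assertions about $F_{ab}$ and $F$.

## 7. The time spent with three favourite sites

For a record time $t$, let $\Delta_t$ be the time until the next record time. Then $\Theta(n)$ lies between the sums of $\Delta_t$ over the ties of level less than $M_n$ and over those of level at most $M_n$.

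Since $\Delta_t$ is at most the return time to $S_t$,
$$E[1\wedge(\Delta_t/\ell^2)\mid\mathcal F_t]\le C/\ell.\tag{7.1}$$
Consider any family of ties whose membership is decided at the time of the tie and whose expected size is at most $\delta\ell$. By (7.1), it satisfies $E[1\wedge\sum\Delta_t/\ell^2]\le C\delta$. So all the truncations in the preceding proof remain valid for the weights
$$y_t=\lambda_\sigma/\ell+\nu\Delta_t/\ell^2\qquad(\sigma\in\Sigma,\ \nu\ge0).$$

Put $\tilde\lambda_\sigma=\lambda_\sigma+\sqrt{2\nu}/3$. Let $\chi=1$ if the walker is at an endpoint of $A$, and $\chi=0$ otherwise. We claim that (6.4) becomes
$$\ell\,E[(1-e^{-y_t})e^{-Y_t^+}\mid\mathcal F_t]=\frac{\lambda_\sigma+\chi\sqrt{\nu/2}}{1+\tilde\lambda_\sigma\mu_\sigma\Lambda/\ell}+o(1).\tag{7.2}$$

Assume this for the moment. The numerators for the three marks sum to $3\tilde\lambda_\sigma$, so (6.5) holds with $\tilde\lambda_\sigma$ in place of $\lambda_\sigma$. Since $Ee^{-\nu x^2/\mathcal N^2}=e^{-x\sqrt{2\nu}}$ for $x\ge0$, this identifies the joint limit in Theorem 2.

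It remains to prove (7.2). All expectations below are conditional on $\mathcal F_t$. Recall that $\Lambda\le\ell\le\Lambda^2$. An *outward excursion* is an excursion from an endpoint of $A$ that leaves the convex hull of $A$. Its length $\rho$ satisfies
$$Ee^{-\nu\rho/\ell^2}=1-(\sqrt{2\nu}+o(1))/\ell.\tag{7.3}$$
After any other step from $A$, the time until the next visit to $A$ has bounded mean.

*Step 1: ties on other sets are negligible.* Let $B$ be the minimum of 1 and the part of $Y_t^+$ coming from favourite sets other than $A$. By (R) and (7.1), $EB=o(1)$. We need $E[(1-e^{-y_t})B]=o(1/\ell)$.

Only an initial outward excursion requires an argument. Suppose $0$ is an endpoint of $A$. Let $\rho_1,\dots,\rho_J$ be the lengths of the first $J=\lceil\ell^3\rceil$ outward excursions from $0$, and put $\psi_i=1\wedge(\nu\rho_i/\ell^2)$. It suffices to show that $E[\psi_1B]=o(1/\ell)$.

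Let $G$ be the event that these excursions are all completed within $h^{1/4}$ steps after $t$. Then $P(G^c)\le CJh^{-1/8}$. On $G$, isolation prevents any site outside $A$ from becoming a favourite during that period. Permuting the $J$ excursions preserves the law of the walk, the time at which the period ends, and the local times at that moment. Hence it preserves $B1_G$. Therefore
$$E[\psi_1B1_G]=E\Big[\frac1J\sum_{i\le J}\psi_i\,B1_G\Big]\le E\psi_1\,EB+J^{-1/2}=o(1/\ell).$$

*Step 2: ties on $A$.* Give $t$, and each later coincidence for $A$, the weight $\lambda_\sigma/\ell+\nu\tilde\Delta/\ell^2$, where $\tilde\Delta$ is the time until the next visit to $A$. Let $\tilde y$ be the weight of $t$, and let $\tilde Y(i)$ be the total weight of the coincidences with index at most $i$.

Suppose no site catches up. Then $y_t=\tilde y$, and the part of $Y_t^+$ coming from $A$ lies between $\tilde Y(j)$ and $\tilde Y(h^+)$. The exceptional probability is $O(\Lambda^{-3})=o(1/\ell)$. So it suffices to evaluate $E[(1-e^{-\tilde y})e^{-\tilde Y(i)}]$ for $i\in\{j,h^+\}$.

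Condition on the site of the first visit to $A$ after $t$. Then $\tilde y$ and $\tilde Y(i)$ are independent, and Lemma 3 applies with one of finitely many sets of initial data. By Lemma 3(c), two thirds of the coincidences are asymptotically at endpoints. Each of these is followed by an outward excursion with probability $\frac12$. So the fraction of coincidences followed by an outward excursion tends to $\frac13$.

Given the sequence of visits to $A$ and the directions of the steps leaving them, the lengths of the outward excursions are i.i.d. The other durations contribute $O(\Lambda/\ell^2)$ to $E\tilde Y(i)$. By (7.3) and Lemma 3(c), whichever site was visited first,
$$Ee^{-\tilde Y(i)}=Ee^{-\tilde\lambda_\sigma\mathcal C(i)/\ell}+o(1)=\frac1{1+\tilde\lambda_\sigma\mu_\sigma\Lambda/\ell}+o(1).$$
Finally, (7.3) gives $\ell\,E[1-e^{-\tilde y}]\to\lambda_\sigma+\chi\sqrt{\nu/2}$. This proves (7.2) and completes the proof of Theorem 2. ∎
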